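\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{main}{Theorem}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{chunk}[equation]{}

\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gldim}{\operatorname{gl\,dim}}
\newcommand{\injdim}{\operatorname{inj\,dim}}
\newcommand{\pdim}{\operatorname{proj\,dim}}
\newcommand{\op}[1]{{#1}^{\mathrm{op}}}

\title[Injective dimension of the radical]{The injective dimension of the
Jacobson radical:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of the theorem of Chen, Iyengar, and Marczinzik
that the global dimension of a semiperfect noetherian ring is the injective
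dimension of its Jacobson radical. The method also applies to semilocal left
noetherian rings and to left perfect rings.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the injective dimension of the Jacobson radical $J$ of a
ring $A$. Like that of any module, it is at most the global dimension of $A$.
Chen, Iyengar, and Marczinzik~\cite[Theorem~2.6]{CIM} discovered that the bound
is attained for a class of rings containing all Artin algebras and all
noetherian local rings. Our purpose is to give a simpler proof of their result:

\begin{main}[see~\ref{thm:main}]
If the ring $A$ is semiperfect and left noetherian, then
\[
\injdim_AJ=\gldim A\,.
\]
\end{main}

For Artin algebras this had been conjectured by Marczinzik~\cite{Mar}, who
settled several cases, among them that of finite global dimension. For a
commutative noetherian local ring with maximal ideal $\mathfrak m$ the subject
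is older. Levin and Vasconcelos~\cite{LV} proved that the ring is regular if
some nonzero module $\mathfrak mN$, with $N$ finitely generated, has finite
injective dimension. Ramras~\cite{Ram} proved that a finitely generated module
$M$ with $\ext^1(M,\mathfrak m)=0$ is free; see also \cite[\S1]{AIT}. Higher
syzygies of the residue field are treated in \cite{GGP}.

As in \cite{CIM}, the theorem is obtained by showing that $\ext_A(-,J)$ detects
projective dimension. The difference lies in how this is shown. The
differential $\partial\colon P_{d+1}\to P_d$ of a minimal projective resolution
is itself a cocycle with coefficients in $JP_d$. If it is a coboundary, then
\[
(1-f)\partial=0\quad\text{for some }f\colon P_d\to JP_d\,.
\]
Since $1-f$ is invertible, $\partial=0$ and the resolution stops. The details
are in Section~\ref{sec:semiperfect}, and \ref{ch:compare} compares the
argument with that of \cite{CIM}, the only earlier proof in this generality
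known to us. The idea of applying Nakayama's lemma to the boundaries of a
minimal complex, viewed as cycles with coefficients in the radical, goes back
in the commutative case to Levin and Vasconcelos~\cite{LV}.

The last two sections are not needed for the theorem above. They show that
variants of the same calculation give the equality for semilocal left
noetherian rings, where projective covers need not exist, and for left perfect
rings, which need not be noetherian; see Theorems~\ref{thm:semilocal}
and~\ref{thm:perfect}.

\section{Semiperfect noetherian rings}
\label{sec:semiperfect}
In all that follows $A$ is an associative ring with identity and $J$ is its
Jacobson radical. Modules are left modules, $\gldim A$ is the left global
dimension, and maps are composed from right to left. As in \cite{CIM}, the zero
module is assigned dimension $0$.

In this section $A$ is left noetherian and \emph{semiperfect}. Thus every
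finitely generated module $M$ has a projective cover: a surjection $P_0\to M$,
with $P_0$ finitely generated and projective, whose kernel lies in $JP_0$; see
\cite[\S24]{Lam}. The kernel is again finitely generated, so by iteration $M$
has a \emph{minimal} resolution $P$: each $P_i$ is finitely generated
projective and $\partial_{i+1}(P_{i+1})\subseteq JP_i$.

The next statement is part of \cite[Proposition~2.3]{CIM}; the point is its
proof.

\begin{proposition}
\label{prp:test}
Let $A$ be semiperfect and left noetherian, $M$ a finitely generated
$A$-module, and $d\ge0$ an integer. If $\ext^{d+1}_A(M,J)=0$, then
$\pdim_AM\le d$.
\end{proposition}

\begin{proof}
Let $P$ be a minimal resolution of $M$. As $P_d$ is a direct summand of some
$A^r$, the module $JP_d$ is a direct summand of $J^r$, so
$\ext_A^{d+1}(M,JP_d)=0$. The map $\partial_{d+1}\colon P_{d+1}\to JP_d$ is a
cocycle in $\Hom_A(P,JP_d)$, because $\partial_{d+1}\partial_{d+2}=0$. It is
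therefore a coboundary:
\[
\partial_{d+1}=f\partial_{d+1}\quad\text{for some }f\colon P_d\to JP_d\,.
\]
The endomorphism $1-f$ of $P_d$ is surjective by Nakayama's lemma, and hence
injective, since $P_d$ is noetherian. As $(1-f)\partial_{d+1}=0$, we get
$\partial_{d+1}=0$.
\end{proof}

\begin{theorem}
\label{thm:main}
If the ring $A$ is semiperfect and left noetherian, then
\[
\injdim_AJ=\gldim A\,.
\]
If $A$ is also right noetherian, then $\injdim_AJ=\injdim_{\op A}J$.
\end{theorem}

\begin{proof}
The inequality $\injdim_AJ\le\gldim A$ holds over any ring, so we may assume
that $d=\injdim_AJ$ is finite. By Proposition~\ref{prp:test} every cyclic
module has projective dimension at most $d$. Over any ring the global dimension
is the supremum of the projective dimensions of the cyclic modules
\cite[Theorem~1]{Aus}, so $\gldim A\le d$.

For the second claim apply the first to $\op A$ as well. This ring is
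semiperfect with radical $J$, and the left and right global dimensions of a
two-sided noetherian ring agree \cite[Corollary~5]{Aus}.
\end{proof}

The proof is now complete. Two comments on its ingredients follow.

\begin{chunk}
The fact about cyclic modules quoted above amounts to Baer's criterion. Suppose
that $\pdim_A(A/I)\le d$ for all left ideals $I$, and let $C$ be a $d$-th
cosyzygy of an arbitrary module $N$. Then
$\ext^1_A(A/I,C)\cong\ext_A^{d+1}(A/I,N)=0$ for all $I$. Hence $C$ is injective
and $\injdim_AN\le d$.
\end{chunk}

\begin{chunk}
\label{ch:compare}
The proof in \cite[2.2--2.6]{CIM} also uses a minimal resolution of $M$. With
$K$ the $d$-th syzygy of $M$, it has four steps.
\begin{enumerate}
\item The long exact sequence attached to $0\to J\to A\to A/J\to0$ shows that
$\ext^d_A(M,A)\to\ext^d_A(M,A/J)$ is onto.
\item Comparing representatives of cohomology classes shows that all maps
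$K\to A/J$ factor through projective modules. By semisimplicity, so does
$K\to K/JK$.
\item A separate lemma on projective covers shows that a module with the latter
property is projective.
\item One takes $M=A/J$ and invokes Eilenberg's theorem~\cite[Theorem~12]{Eil}
that $\gldim A=\pdim_A(A/J)$.
\end{enumerate}
In Proposition~\ref{prp:test} the single equation $(1-f)\partial_{d+1}=0$ takes
the place of steps (1)--(3). There is no long exact sequence, no factorization
through projectives, and no appeal to semisimplicity; the module $A/J$ does not
appear. Testing all cyclic modules replaces step (4) by Baer's criterion.
\end{chunk}

\section{Semilocal noetherian rings}
The ring $A$ is \emph{semilocal} if $A/J$ is semisimple; semiperfect rings have
this property. Minimal resolutions may fail to exist over a semilocal ring, but
one can correct the differential so that it takes values in the radical.

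\begin{theorem}
\label{thm:semilocal}
If $A$ is semilocal and left noetherian, then $\injdim_AJ=\gldim A$.
\end{theorem}

\begin{proof}
As before, it is enough to prove that a finitely generated module $M$ with
$\ext^{d+1}_A(M,J)=0$ has $\pdim_AM\le d$. Let $P$ be any resolution of $M$ by
finitely generated projective modules. Put $\partial=\partial_{d+1}$ and let
$L\subseteq P_d$ be its image.

The reduction $\bar\partial$ of $\partial$ modulo $J$ is a map of semisimple
modules, so there is a map $\bar g$ in the opposite direction with
$\bar\partial\bar g\bar\partial=\bar\partial$. Lift it to
$g\colon P_d\to P_{d+1}$. Then $\partial-\partial g\partial$ is a cocycle in
$\Hom_A(P,JP_d)$. As in the proof of Proposition~\ref{prp:test}, it equals
$f\partial$ for some $f\colon P_d\to JP_d$, and $u=1-f$ is an automorphism of
$P_d$. Thus
\[
u\partial=\partial g\partial\,.
\]
So $u$ and $\partial g$ agree on $L$, and in particular $u(L)\subseteq L$. The
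chain $L\subseteq u^{-1}(L)\subseteq u^{-2}(L)\subseteq\cdots$ stabilizes,
whence $u(L)=L$. Therefore $\partial g\colon P_d\to L$ restricts to an
automorphism of $L$, and $L$ is a direct summand of $P_d$. It follows that
$P_d/L$, a $d$-th syzygy of $M$, is projective.
\end{proof}

The semilocal hypothesis cannot be dropped: the ring $\mathbb Z$ has radical
zero and global dimension one.

\section{Perfect rings}
The ring $A$ is \emph{left perfect} if every left module has a projective
cover; semiprimary rings are examples~\cite{Bas}. Over such a ring every module
has a projective resolution $P$ with $\partial_{i+1}(P_{i+1})\subseteq JP_i$
for all $i$. The $P_i$ need not be finitely generated, so we run the proof of
Proposition~\ref{prp:test} one coordinate at a time. This device is borrowed
from Bass's proof that $JQ\ne Q$ for every nonzero projective module $Q$; see
\cite[Proposition~2.7]{Bas}.

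\begin{proposition}
\label{prp:any}
Let $A$ be any ring, $d\ge0$ an integer, and $P$ a projective resolution of an
$A$-module $M$ with $\partial_{d+1}(P_{d+1})\subseteq JP_d$. If
$\ext_A^{d+1}(M,J)=0$, then $\partial_{d+1}=0$.
\end{proposition}

\begin{proof}
Choose a dual basis $e_i\in P_d$ and $\lambda_i\colon P_d\to A$, so that each
$x\in P_d$ equals $\sum_i\lambda_i(x)e_i$, with almost all $\lambda_i(x)$ zero.
Each $\lambda_i\partial_{d+1}$ is a cocycle in $\Hom_A(P,J)$, so it equals
$\mu_i\partial_{d+1}$ for some $\mu_i\colon P_d\to J$. For $x$ in the image of
$\partial_{d+1}$ this gives
\[
\lambda_i(x)=\mu_i(x)=\sum_j\lambda_j(x)\mu_i(e_j)\,.
\]
Hence the finitely generated right ideal $I=\sum_i\lambda_i(x)A$ satisfies
$I=IJ$. By Nakayama's lemma $I=0$, and so $x=0$.
\end{proof}

\begin{theorem}
\label{thm:perfect}
If $A$ is left perfect, then $\injdim_AJ=\gldim A$.
\end{theorem}

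\begin{proof}
We may assume that $d=\injdim_AJ$ is finite. Proposition~\ref{prp:any} then
gives $\pdim_AM\le d$ for every $A$-module $M$.
\end{proof}

\end{document}
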